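\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\LL{\mathbf L}
\newcommand\ee{\mathbf e}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Coeff}{Coeff}

\title[A direct proof of the refined Verlinde formula]
{A direct proof of the refined Verlinde formula\\ for Hilbert schemes of points}
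\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G\"ottsche's product formula for the elliptic genera of
Hilbert schemes of points with values in line bundles. Torus localization reduces
it to an identity of theta functions, which we prove by comparing poles. Neither
the McKay correspondence nor the Dijkgraaf--Moore--Verlinde--Verlinde formula is
used, and the latter is obtained as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Verlinde formulas for a smooth complex projective surface $S$ describe the Euler
characteristics of line bundles on its Hilbert schemes of points $S^{[n]}$, for
all $n$ at once. The line bundles in question are $\mu(L)\otimes E^r$, where
$L\in\Pic(S)$, $r\in\Z$, and
\[
E:=\det\cO_S^{[n]},\qquad \mu(L):=\det L^{[n]}\otimes E^{-1}
\]
are formed from tautological bundles. G\"ottsche \cite{G} refined the Verlinde
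formulas of \cite{EGL} by replacing the Euler characteristic with the elliptic
genus.

His formulas are written in terms of the Jacobi forms
\[
\phi_{-2,1}:=(y-2+y^{-1})\prod_{n>0}\frac{(1-q^ny)^2(1-q^n/y)^2}{(1-q^n)^4},
\qquad \phi_{0,1}:=\tfrac12\Ell(K3),
\]
and of the following products, attached to a series $\phi=\sum c_{m,l}q^my^l$:
\[
\LL^{(i,j)}(\phi,p):=\prod_{d>0,\ m\ge0,\ l\in\Z}(1-p^dq^my^l)^{d^il^jc_{dm,l}},
\qquad \LL:=\LL^{(0,0)}.
\]
We abbreviate $R(p):=\LL^{(2,0)}(-\phi_{-2,1},p)$. The main theorem of \cite{G}
is the case $r=0$.

\begin{theorem}[G\"ottsche]\label{main}
For all smooth projective surfaces $S$ and all $L\in\Pic(S)$,
\[
\sum_{n\ge0}\Ell(S^{[n]},\mu(L))\,p^n
=\frac{R(p)^{L^2/2}\;\LL^{(1,1)}(-\phi_{-2,1},p)^{LK_S/2}}{\LL(\Ell(S),p)}.
\]
\end{theorem}

For $L=\cO_S$ this is the DMVV formula \cite{DMVV}. Borisov and Libgober
\cite{BL} derived that formula from their McKay correspondence for elliptic
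classes of log-terminal pairs, which rests on resolution of singularities, weak
factorization and a push-forward calculus for toroidal morphisms. The proof of
Theorem~\ref{main} in \cite{G} applies this correspondence and then evaluates a
sum over commuting pairs of permutations.

In this note we prove Theorem~\ref{main} without that theory. From geometry we
take only the Lefschetz fixed point formula and the universality theorem of
\cite{EGL}, both of which hold for arbitrary genera. They reduce the theorem to
an identity for $\C^2$, Proposition~\ref{local}. A one-step recursion in the
columns of a partition shows that the residues of the $n$-th term of this
identity at nonzero torsion points are determined by earlier terms. By induction
the difference of the two sides, divided by an evident common factor, has no
poles, and its quasi-periodicity forces it to vanish.

Proposition~\ref{local} is the equivariant DMVV formula. It was conjectured by
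Li, Liu and Zhou \cite{LLZ} and proved by Waelder \cite{W} through an equivariant
version of the theory of \cite{BL}; see also \cite{RW}. Thus our contribution is
the proof, and not any of the statements. Several of the ideas in it come from
elsewhere. Moving poles by modular transformations is Liu's method for rigidity
theorems \cite{Liu}. Controlling the poles of a logarithm and finishing by
rigidity is the plan of Okounkov's proof of Nekrasov's formula
\cite[Section~3.5]{O}. Difference equations and congruence subsums are the usual
tools for Nahm sums at roots of unity, and Lemmas~\ref{recursion} and
\ref{residue} are modelled on the admissibility properties of those sums
\cite{KS,GZ,GSWZ}. Separately, Remark~\ref{shift} shows that a reader who grants
the DMVV formula can obtain Theorem~\ref{main} from it by one substitution.

The other two theorems of \cite{G} are consequences of Theorem~\ref{main}. We
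include their deduction, for which we claim no novelty, in Section~\ref{K3}.

\begin{theorem}[G\"ottsche]\label{allr}
Let $r\in\Z$ and put $p=tR(t)^{r^2}$. There are series
$A_r,B_r\in\Q[y^{\pm1}][[t,q]]$, independent of $S$ and $L$, with
\[
\sum_{n\ge0}\Ell(S^{[n]},\mu(L)\otimes E^r)\,p^n
=\frac{R(t)^{(L^2+r^2\chi(\cO_S))/2}\,A_r^{LK_S}\,B_r^{K_S^2}}
{\big(\LL(2\phi_{0,1},t)\,(1+r^2t\partial_t\log R(t))\big)^{\chi(\cO_S)/2}}.
\]
\end{theorem}

For a K3 surface $S$, let $M=M_S^H(s,c_1,c_2)$ be a moduli space of
$H$-semistable sheaves of rank $s>0$, all of which are stable, and put
$\vd:=2sc_2-(s-1)c_1^2-2(s^2-1)$. Let $\nu\in K(S)$ satisfy
$\chi(\nu\otimes c)=0$, where $c$ is the class with invariants $(s,c_1,c_2)$.
Let $r$ be the rank of $\nu$ and $L:=c_1(\nu)+\frac rsc_1\in\Pic(S)\otimes\Q$.
As in \cite{G}, the determinant line bundle of $\nu$ on $M$ is written
$\mu(L)\otimes E^r$.

\begin{theorem}[G\"ottsche]\label{sheaves}
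With $p=tR(t)^{r^2/s^2}$,
\[
\Ell(M,\mu(L)\otimes E^r)=\Coeff_{p^{\vd/2}}
\left[\frac{R(t)^{L^2/2+r^2/s^2}}
{\LL(2\phi_{0,1},t)\,\big(1+\frac{r^2}{s^2}t\partial_t\log R(t)\big)}\right].
\]
\end{theorem}

In all three theorems, $q=0$ gives the corresponding formula for
$\chi_{-y}$-genera.

\section{Background material}

\subsection{Theta functions}
Write $\ee(x):=e^{2\pi ix}$, $y=\ee(z)$ and $q=\ee(\tau)$, with $\tau$ in the
upper half plane $\HH$. Let $\theta(x,\tau)$ be the odd Jacobi theta function.
Its zeros are simple and form the lattice $\Z+\Z\tau$. Put
\[
f(x)=f(x;z,\tau):=\frac{\theta(x-z,\tau)}{\theta(x,\tau)}
=y^{-1/2}\prod_{n>0}
\frac{(1-yq^{n-1}\ee(-x))(1-y^{-1}q^n\ee(x))}{(1-q^{n-1}\ee(-x))(1-q^n\ee(x))}.
\]
The product gives
\begin{gather}
f(x+1)=f(x),\qquad f(x+\tau)=yf(x),\label{period}\\
\prod_{c=0}^{m-1}f\Big(x+\frac cm\Big)=f(mx;mz,m\tau)=:f_m(x).\label{distr}
\end{gather}
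Let $g\in\SL_2(\Z)$ have lower row $(\gamma,\delta)$, and put
$J=\gamma\tau+\delta$. The transformation law of $\theta$ gives
\begin{equation}\label{modf}
f\Big(\frac xJ;\frac zJ,g\tau\Big)
=\ee\Big(\frac{\gamma(z^2-2xz)}{2J}\Big)f(x;z,\tau).
\end{equation}

\subsection{Elliptic genus}
On a smooth variety $X$ consider the series of vector bundles
\[
\cE_X:=y^{-\dim X/2}\bigotimes_{n>0}\Lambda_{-yq^{n-1}}\Omega_X\otimes
\Lambda_{-y^{-1}q^n}T_X\otimes\Sym_{q^n}(\Omega_X\oplus T_X).
\]
If $X$ is projective, with Chern roots $x_j$, and $L\in\Pic(X)$, then
\[
\Ell(X,L)=\Ell(X,L;z,\tau):=\chi(X,\cE_X\otimes L)
=\int_X\ch(L)\prod_jx_jf\Big(\frac{x_j}{2\pi i}\Big),
\]
and $\Ell(X):=\Ell(X,\cO_X)$. Since $\theta$ is odd, we have
$xf(\frac x{2\pi i})=-\kappa+x\,y\partial_y\kappa+O(x^2)$, where
$\kappa=2\pi i\,\theta(z,\tau)/\theta'(0,\tau)$ satisfies $\kappa^2=\phi_{-2,1}$.
For a surface we get, as in \cite{G},
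\begin{equation}\label{ellS}
\Ell(S,L)=\Ell(S)+\frac{LK_S}2\,y\partial_y\phi_{-2,1}+\frac{L^2}2\,\phi_{-2,1}.
\end{equation}

Suppose that a torus $T$ acts on $(X,L)$ with finitely many fixed points $P$.
Let $\ee(x_{P,j})$ be the characters of $T_PX$, and $\ee(w_P)$ that of $L_P$. The
Lefschetz formula reads
\begin{equation}\label{lef}
\chi_T(X,\cE_X\otimes L)=\sum_P\ee(w_P)\prod_jf(x_{P,j}).
\end{equation}
The coefficients of this series in $q$ and $y$ are regular functions on $T$, and
its value at $1\in T$ is $\Ell(X,L)$.

\subsection{Hilbert schemes of points}
We use two standard facts.

\smallskip\noindent\emph{Localization} \cite[Propositions 3.1 and 3.2]{Ha}.
Let $T=(\C^*)^2$ act on $\C^2$ with tangent characters $\ee(u),\ee(v)$. The fixed
points of $(\C^2)^{[n]}$ are indexed by the partitions $\lambda$ of $n$. A box of
$\lambda$ with arm $a$ and leg $l$ contributes the tangent characters
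$\ee((a+1)u-lv)$ and $\ee(-au+(l+1)v)$. The Lefschetz formula holds for
equivariant vector bundles on $(\C^2)^{[n]}$, with $\chi_T$ the alternating sum of
the Hilbert series of the cohomology groups, viewed as rational functions of
$t_1=\ee(-u)$ and $t_2=\ee(-v)$. In particular $\chi_T$ of $\cE_{(\C^2)^{[n]}}$ is
the $q$-expansion of
\begin{equation}\label{Zn}
Z_n:=\sum_{|\lambda|=n}W_\lambda,\qquad
W_\lambda:=\prod_{\square\in\lambda}f\big((a+1)u-lv\big)\,f\big({-au}+(l+1)v\big).
\end{equation}

\smallskip\noindent\emph{Universality} \cite[Theorem 4.2]{EGL}.
For fixed $r$, the series $\log\sum_n\Ell(S^{[n]},\mu(L)\otimes E^r)p^n$ is a
linear combination of $L^2$, $LK_S$, $K_S^2$, $\chi(\cO_S)$ with coefficients in
$\Q[y^{\pm1}][[p,q]]$ that do not depend on $(S,L)$. (The theorem is stated for
the multiplicative class of any power series over $\Q$. Each order in $p$ is
polynomial in the coefficients of that series, so it holds over any
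$\Q$-algebra.)

\section{The case of the affine plane}\label{plane}

In this section all functions are meromorphic in $(u,v,z,\tau)\in\C^3\times\HH$.
Put $Z:=\sum_{n\ge0}Z_np^n$, note that $Z_1=f(u)f(v)$, and define $F_n$ and $H_n$
by
\[
\log Z=\sum_{n>0}F_n\frac{p^n}n,\qquad
H_n:=\sum_{ad=n}\ \sum_{b=0}^{d-1}Z_1\Big(au,av,az,\frac{a\tau+b}d\Big).
\]

\begin{proposition}\label{local}
$F_n=H_n$ for all $n>0$.
\end{proposition}

We first study the poles that are visible in the $q$-expansion. Modular
invariance will take care of the others.

\begin{lemma}\label{mixed}
For integers $\alpha,\beta>0$ and $\xi\in\Q$, the function $F_n$ has no pole
along $\alpha u-\beta v=\xi$.
\end{lemma}

\begin{proof}
It is enough to show this for all $Z_n$. For $(u,v)$ near $\R^2$ and $q$ small,
$Z_n$ is a convergent power series in $q$ with holomorphic coefficients, divided
by a Laurent polynomial in $t_1,t_2$. So we may check it on each coefficient of
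$q^my^l$. This coefficient is $\chi_T$ of a virtual bundle on $(\C^2)^{[n]}$.
The Hilbert--Chow morphism is proper, so the cohomology groups are finitely
generated bigraded modules over the coordinate ring of $\Sym^n\C^2$. The
denominators of their Hilbert series are therefore products of factors
$1-t_1^it_2^j$ with $i,j\ge0$, $i+j>0$. No such factor vanishes identically on
$\alpha u-\beta v=\xi$.
\end{proof}

For the poles along $u=\xi$ we need a lemma on power series. For
$k\in\Z_{\ge0}^N$ put $\|k\|:=\sum_hhk_h$, and let $e_1,\dots,e_N$ be the unit
vectors.

\begin{lemma}\label{recursion}
Let $A_1,\dots,A_N\in\C[[x_1,\dots,x_N,\ve]]$, and let $c_k\in\C((\ve))$, for
$k\in\Z_{\ge0}^N$, satisfy
\[
c_0=1,\qquad \ve(k_h+1)\,c_{k+e_h}=A_h(\ve k,\ve)\,c_k\quad(1\le h\le N).
\]
Then $\log\sum_kc_kp^{\|k\|}\in V(p)/\ve+\C[[\ve,p]]$ for a series
$V\in p\,\C[[p]]$ that depends only on the $A_h(x,0)$.
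\end{lemma}

\begin{proof}
Let $C=\sum_kc_kp^{\|k\|}$. For $\varphi\in\C[[x,\ve]]$ put
$\langle\varphi\rangle:=C^{-1}\sum_k\varphi(\ve k,\ve)c_kp^{\|k\|}$. Write
$\varphi=\varphi(0,\ve)+\sum_hx_h\varphi_h$ with
$\varphi_h\in\C[[x_h,\dots,x_N,\ve]]$. Shifting $k$ to $k+e_h$ in the sum
defining $\langle x_h\varphi_h\rangle$ gives
\[
\langle\varphi\rangle=\varphi(0,\ve)
+\sum_{h=1}^Np^h\,\big\langle A_h(x,\ve)\,\varphi_h(x+\ve e_h,\ve)\big\rangle.
\]
By induction on $n$, for all $\varphi$ simultaneously, the coefficient of $p^n$ in
$\langle\varphi\rangle$ lies in $\C[[\ve]]$, and its value at $\ve=0$ depends only
on $\varphi(x,0)$ and the $A_h(x,0)$. Now use
$\langle\sum_hhx_h\rangle=\ve\,p\partial_p\log C$.
\end{proof}

Let $\psi_m$ be the substitution $(u,v,z,\tau)\mapsto(mu,mv,mz,m\tau)$. In
\eqref{Zn} it replaces $f$ by $f_m$. Put $F_{n/m}=H_{n/m}=0$ if $m\nmid n$. We call
$(v,z,\tau)$ \emph{general} if $1,\tau,v,z$ are linearly independent over $\Q$.
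Such triples are dense.

\begin{lemma}\label{residue}
Let $\xi\in\Q$ have denominator $m\ge1$ in lowest terms. Along $u=\xi$, the
functions $F_n$ and $H_n$ have at most a simple pole, and $F_n-\psi_mF_{n/m}$ and
$H_n-\psi_mH_{n/m}$ have no pole.
\end{lemma}

\begin{proof}
The terms of $H_n$ with a pole along $u=\xi$ are those with $m\mid a$. These poles
are simple, and these terms add up to $\psi_mH_{n/m}$.

For $F_n$, fix a general $(v,z,\tau)$ and an integer $N\ge n$. Modulo $p^{N+1}$,
only partitions with at most $N$ rows contribute to $Z$. Label such a partition by
$k\in\Z_{\ge0}^N$, where $k_h$ is its number of columns of height $h$. Its size is
$\|k\|$. For any vector $k$ write $k_{ij}:=k_i+\dots+k_j$ and $k_{i,i-1}:=0$. The
boxes of row $i$ that lie in columns of height $j$ have leg $j-i$, and their arms
are the integers $a$ with $k_{i,j-1}\le a<k_{ij}$. So
\[
W_k=\prod_{1\le i\le j\le N}\ \prod_{k_{i,j-1}\le a<k_{ij}}g_{j-i}(au),
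\qquad g_l(X):=f(X+u-lv)\,f(-X+(l+1)v).
\]
Adding $me_h$ to $k$ raises the upper bound for $a$ by $m$ when $i\le h\le j$, and
the lower bound by $m$ when $i\le h<j$. Hence
\begin{equation}\label{ratio}
\frac{W_{k+me_h}}{W_k}=Q_h(ku),\quad\text{where}\quad
Q_h(x):=\frac{\prod_{i\le h\le j}G_{j-i}(x_{ij})}
{\prod_{i\le h<j}G_{j-i}(x_{i,j-1})},\quad
G_l(X):=\prod_{c=0}^{m-1}g_l(X+cu).
\end{equation}

Put $u=\xi+\ve/m$ and fix $\rho\in\{0,\dots,m-1\}^N$. Since
$(\rho+mk)u\equiv\rho u+\ve k$ modulo $\Z^N$, the quotients
$c_k:=W_{\rho+mk}/W_\rho$ satisfy the recursion of Lemma~\ref{recursion} with
\[
A_h(x,\ve):=(x_h+\ve)\,Q_h(x+\rho u).
\]
We make two observations.
\begin{enumerate}
\item \emph{$A_h$ and $W_\rho$ are holomorphic at $x=0$, $\ve=0$.} By generality,
each factor $f(\cdot)$ whose argument involves $v$ is holomorphic and nonzero
there. The other factors of $Q_h(x+\rho u)$ come from $i=j=h$ in the numerator.
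They are $f(x_h+cu)$ with $\rho_h<c\le\rho_h+m$. Only $c=m$ gives a pole, namely
the simple pole of $f(x_h+\ve)$, and $x_h+\ve$ cancels it. The factors of $W_\rho$
without $v$ are of the form $f(cu)$ with $0<c<m$, and have no pole.
\item \emph{$A_h(x,0)$ is independent of $\rho$, and is unchanged if
$(f,m,\xi)$ is replaced by $(f_m,1,0)$.} Indeed, the multiples of $\xi$ run through
$\frac1m\Z/\Z$. So by \eqref{distr}, in both cases $G_l(X)$ at $\ve=0$ equals
\[
f_m(X-lv)\,f_m(-X+(l+1)v).
\]
This function has period $1/m$, so the shift by $\rho\xi$ has no effect.
\end{enumerate}
Lemma~\ref{recursion} thus applies, with the same $V$ for every $\rho$, and gives
\[
\sum_kW_kp^{\|k\|}
=\sum_\rho W_\rho\,p^{\|\rho\|}\sum_k\frac{W_{\rho+mk}}{W_\rho}\,p^{m\|k\|}
\ \in\ e^{V(p^m)/\ve}\big(1+p\,\C[[\ve,p]]\big).
\]
It also applies, again with the same $V$, to $(f_m,1,0)$, that is, to $\psi_mZ$ at
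$u=\ve$. Modulo $p^{N+1}$ and terms holomorphic in $\ve$, we obtain
\[
\log Z\big|_{u=\xi+\ve/m}\equiv\frac{V(p^m)}\ve,\qquad
\log\psi_mZ\big|_{u=\ve}\equiv\frac{V(p)}\ve .
\]
So $F_n$ at $u=\xi$ and $\psi_mF_{n/m}$ at $u=0$ have at most simple poles, with the
same residue $\frac nm\Coeff_{p^n}V(p^m)$. Since $\psi_mF_{n/m}$ has period $1/m$ in
$u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We have $F_1=Z_1=H_1$. Let $n\ge2$, assume the statement for smaller indices, and
put $D:=F_n-H_n$. Note that $F_n$ is a $\Q$-linear combination of products of
$W_\lambda$ with $n$ boxes in total, and that the two arguments of $f$ belonging to
one box add up to $u+v$.

\smallskip\noindent\emph{Step 1: transformation laws.}
By \eqref{period}, $u\mapsto u+\tau$ multiplies the contribution of each box by $y$.
It multiplies each term of $H_n$ by $\ee(az)^d=y^n$, because
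$a\tau=d\cdot\frac{a\tau+b}d-b$. Thus
\begin{equation}\label{Dper}
D(u+1)=D(u),\qquad D(u+\tau)=y^nD(u).
\end{equation}
Next consider the usual right action of $\SL_2(\R)$ in index $n$,
\[
(\Phi|_ng)(u,v,z,\tau):=\ee\Big({-\frac{n\gamma z(z-u-v)}J}\Big)\,
\Phi\Big(\frac uJ,\frac vJ,\frac zJ,g\tau\Big),\qquad J=\gamma\tau+\delta.
\]
By \eqref{modf}, $F_n|_ng=F_n$ for $g\in\SL_2(\Z)$. The same holds for $H_n$, which
is a Hecke transform of $Z_1$ as in \cite[\S4]{EZ}. Explicitly,
\[
H_n=\sum_B\big(Z_1|_1\,n^{-1/2}B\big)(\sqrt n\,u,\sqrt n\,v,\sqrt n\,z,\tau),
\]
where the matrices $B=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$
represent the cosets $\SL_2(\Z)B$ of integer matrices of determinant $n$. The
rescaling by $\sqrt n$ turns $|_1$ into $|_n$, and right multiplication by $g$
permutes the cosets. Hence $D|_ng=D$.

\smallskip\noindent\emph{Step 2: poles.}
Inspection of the denominators shows that each polar component of $D$ has the form
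\[
\alpha u-\beta v=\xi(\gamma\tau+\delta),
\]
with $\alpha,\beta\ge0$ coprime integers, $\gamma,\delta$ coprime integers and
$\xi\in\Q$. An element of $\SL_2(\Z)$ with lower row $(\gamma,\delta)$ maps it to
$\alpha u-\beta v=\xi$, and by Step~1 preserves the order of the pole. If
$\alpha,\beta>0$, there is no pole, by Lemma~\ref{mixed} and the definition of $H_n$.
If $(\alpha,\beta)=(1,0)$, the pole is at most simple by Lemma~\ref{residue}. If
moreover $\xi$ has denominator $m>1$, that lemma shows that there is no pole,
because $F_{n/m}=H_{n/m}$ by induction. The components with $\alpha=0$ do not meet
general $(v,z,\tau)$. So for fixed general $(v,z,\tau)$, the product
$\theta(u,\tau)D$ is an entire function of $u$.

\smallskip\noindent\emph{Step 3: vanishing.}
A nonempty partition has a box with $a=l=0$, so its $W_\lambda$ contains the factor
$f(u)$. Each term of $H_n$ contains a factor $\theta(au-az,\frac{a\tau+b}d)$. By
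generality no denominator vanishes at $u=z$. So $D$ vanishes there, and by
\eqref{Dper} on all of $z+\Z+\Z\tau$. Therefore $D/f(u)$ is entire in $u$. It has
period $1$ and is multiplied by $y^{n-1}$ under $u\mapsto u+\tau$. Its $j$-th
Fourier coefficient is thus annihilated by $q^j-y^{n-1}$, which is nonzero since
$n\ge2$ and $z\notin\Q+\Q\tau$. Hence $D=0$.
\end{proof}

\section{The case $r=0$}

We now prove Theorem~\ref{main}, in the logarithmic form
\begin{equation}\label{logform}
\log\sum_{n\ge0}\Ell(S^{[n]},\mu(L))\,p^n
=\sum_{a,d>0}\frac{p^{ad}}{ad}\sum_{b=0}^{d-1}
\Ell\Big(S,L^d;az,\frac{a\tau+b}d\Big).
\end{equation}
Both sides are linear in $(L^2,LK_S,K_S^2,\chi(\cO_S))$, the left by universality
and the right by Riemann--Roch. The vectors of $(\PP^2,\cO(k))$, $k=0,\pm1$, and
$(\PP^1\times\PP^1,\cO)$ span $\Q^4$. So we may assume that $S$ is toric and $L$ is
equivariant.

At a fixed point $P\in S$, let $\ee(u_P),\ee(v_P)$ be the tangent characters and
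$\ee(w_P)$ the character of $L$. A fixed point of $S^{[n]}$ is a collection of
partitions $\lambda_P$ of total size $n$. Its tangent space is the sum of those of
the $\lambda_P$, and $\mu(L)$ has character $\prod_P\ee(w_P)^{|\lambda_P|}$ there.
By \eqref{lef} and Proposition~\ref{local},
\begin{align*}
\log\sum_{n\ge0}\chi_T\big(S^{[n]},\cE_{S^{[n]}}\otimes\mu(L)\big)p^n
&=\sum_P\log\sum_{n\ge0}Z_n(u_P,v_P,z,\tau)\,\ee(nw_P)\,p^n\\
&=\sum_{a,d>0}\frac{p^{ad}}{ad}\sum_{b=0}^{d-1}\sum_P\ee(adw_P)\,
Z_1\Big(au_P,av_P,az,\frac{a\tau+b}d\Big).
\end{align*}
By \eqref{lef} again, the last sum over $P$ is $\chi_T(S,\cE_S\otimes L^d)$, taken
with the parameters $(az,\frac{a\tau+b}d)$ and at the $a$-th power of the torus
element. Evaluating at $1\in T$ gives \eqref{logform}.

The passage to a product is the usual one \cite{DMVV,G}. Write
$\Ell(S,L^d)=\sum c^{(d)}_{m,l}q^my^l$. Averaging over $b$ keeps the terms with
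$d\mid m$, so the right side of \eqref{logform} is
\[
\sum_{a,d>0}\sum_{m,l}c^{(d)}_{dm,l}\frac{(p^dq^my^l)^a}a
=-\sum_{d>0}\sum_{m,l}c^{(d)}_{dm,l}\log(1-p^dq^my^l).
\]
By \eqref{ellS}, $c^{(d)}_{m,l}$ is the coefficient of $q^my^l$ in
$\Ell(S)+\big(dl\frac{LK_S}2+d^2\frac{L^2}2\big)\phi_{-2,1}$. The three summands give
the three products in Theorem~\ref{main}.\qed

\begin{remark}\label{shift}
If the DMVV formula, that is \eqref{logform} for $L=\cO_S$, is taken as known, then
Section~\ref{plane} and localization can be skipped. For $k\in\Z$ we have
$f(x;z-k\tau,\tau)=(-1)^kq^{-k^2/2}y^k\ee(-kx)f(x;z,\tau)$. So for $\dim X=2n$,
\[
\Ell(X,K_X^k;z,\tau)=(q^{k^2}y^{-2k})^n\,\Ell(X;z-k\tau,\tau).
\]
Apply this to $S^{[n]}$, whose canonical bundle is $\mu(K_S)$, and to $S$ with
$(dk,az,\frac{a\tau+b}d)$ in place of $(k,z,\tau)$. It follows that the substitution
$(z,p)\mapsto(z-k\tau,\,pq^{k^2}y^{-2k})$ turns \eqref{logform} for $\cO_S$ into
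\eqref{logform} for $K_S^k$. The substitution is legitimate because each coefficient
of $p^n$ is holomorphic on $\C\times\HH$. The vectors of $(\PP^2,K^k)$, $k=0,\pm1$,
and $(\PP^1\times\PP^1,\cO)$ span $\Q^4$, so universality gives \eqref{logform} for
all $(S,L)$.
\end{remark}

\section{Hilbert schemes and moduli of sheaves on K3 surfaces}\label{K3}

We deduce Theorems~\ref{allr} and \ref{sheaves} by the argument of \cite{G}, which
goes back to \cite{EGL,GNY}. Let $S$ be a projective K3 surface, $n\ge1$, and let $X$
be a projective deformation of $S^{[n]}$, with Beauville--Bogomolov form $q_X$. By the
Fujiki relations \cite[1.9--1.11]{Hu}, for $\mathcal L\in\Pic(X)$ the genus
$\Ell(X,\mathcal L)$ is a polynomial in $q_X(\mathcal L)$, and this polynomial is
invariant under deformation. On $S^{[n]}$ one has
$q_{S^{[n]}}(\mu(L)\otimes E^r)=L^2-2r^2(n-1)$ by \cite[Section~9]{B}.
Theorem~\ref{main}, applied to the powers of an ample bundle, determines the
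polynomial:
\begin{equation}\label{hk}
\Ell(X,\mathcal L)=\Coeff_{t^n}\frac{R(t)^{q_X(\mathcal L)/2}}{\LL(2\phi_{0,1},t)}.
\end{equation}
We also use Lagrange inversion. For a power series $\Phi$, $\sigma\in\Q$ and
$p=tR(t)^\sigma$,
\begin{equation}\label{lag}
\Coeff_{t^n}\big[\Phi(t)R(t)^{-\sigma n}\big]
=\Coeff_{p^n}\frac{\Phi(t)}{1+\sigma t\partial_t\log R(t)},
\end{equation}
since both sides are the residue of $\Phi\,p^{-n}\,dt/t$.

\begin{proof}[Proof of Theorem~\ref{allr}]
For K3 surfaces, combine \eqref{hk} with \eqref{lag}, taking $\sigma=r^2$ and
$\Phi=R^{L^2/2+\sigma}/\LL(2\phi_{0,1},t)$. This determines the universal
coefficients of $L^2$ and $\chi(\cO_S)$ in the logarithm of the generating series.
Define $\log A_r$ and $\log B_r$ as the coefficients of $LK_S$ and $K_S^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaves}]
If $\vd<0$ then $M$ is empty, and if $\vd=0$ it is a point. In both cases the formula
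is clear. Otherwise $M$ is a deformation of $S^{[n]}$ with $n=\vd/2$, and the value of
$q_M$ on the determinant bundle of $\nu$ is the square of the Mukai vector of $\nu$
(see \cite{Y} and \cite[Section~1.5]{GNY}). Write the Mukai vectors of $c$ and $\nu$
as $(s,c_1,a)$ and $(r,\ell,b)$. Then $c_1^2-2sa=2n-2$, and $\chi(\nu\otimes c)=0$
means $ra+\ell c_1+sb=0$. So this square is
\[
\ell^2-2rb=\Big(\ell+\frac rsc_1\Big)^2-\frac{r^2}{s^2}(c_1^2-2sa)
=L^2-2\frac{r^2}{s^2}(n-1).
\]
Now apply \eqref{hk} and \eqref{lag} as before, with $\sigma=r^2/s^2$.
\end{proof}

\end{document}
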